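\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=\roman*)}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\hw}{\hat{\mathrm{w}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[Local limits of the RSTRE at every temperature]{Local limits of random spanning trees in random environment at every temperature}
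\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{disordered system, local limit, minimum spanning tree, uniform spanning forest}
\subjclass[2020]{Primary: 60K35; Secondary: 82B44, 60J80, 05C05}

\begin{document}

\begin{abstract}
We determine, for all $\beta$, the local limit of the random spanning tree in random environment (RSTRE) with weights $\exp(-\beta\omega_e)$ on the complete graph, and on any almost regular graph of diverging degree $d$. The limit exists if and only if $\beta/d$ tends to some $c\in[0,\infty]$, and different values of $c$ give different limits. The endpoints $c=0$ and $c=\infty$ give the limits of the uniform and the minimum spanning tree. In between, the limit is an infinite backbone decorated with multi-type branching processes, and its large balls have expected volume of order $(1+c)r^2$. We also show that on any graph the RSTRE has on average at most $3|E|/\beta$ edges outside the minimum spanning tree, and we find the edge overlap and the total length on the complete graph in every regime.
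\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph whose edges carry independent variables $\omega=(\omega_e)_{e\in E}$, uniform on $[0,1]$ under $\P$. For $\beta\ge0$ put $\w(e)=\exp(-\beta\omega_e)$. The \emph{random spanning tree in random environment} (RSTRE) is the spanning tree $\cT$ of $G$ with quenched law
\begin{equation}\label{eq:law}
\bP(\cT=T)=\frac1Z\prod_{e\in T}\w(e)=\frac1Z\,e^{-\beta L(T)},\qquad L(T):=\sum_{e\in T}\omega_e .
\end{equation}
We write $\bE$ for the quenched expectation, and $\hP=\E[\bP(\cdot)]$ and $\hE$ for the averaged law and expectation. At $\beta=0$ this is the \emph{uniform spanning tree} (UST). As $\beta\to\infty$ it concentrates on the \emph{minimum spanning tree} (MST) $M$, which minimizes the total length $L$.

The model was introduced by Makowiec, Salvi and Sun \cite{MSS24} and by K\'usz \cite{K24}, who studied its diameter on the complete graph $K_n$. Makowiec \cite{Mak24} proved that the local limit on $K_n$ is that of the UST if $\beta\ll n/\log n$, and that of the MST if $\beta/n$ exceeds every power of $\log n$. He asked what happens when $\beta$ is of order $n$. The best conditions so far are due to K\'usz \cite{K25}. For a large class of graphs with $n$ vertices and degrees of order $d$, she obtained the UST limit for $\beta\ll d$ and the MST limit for $\beta\gg d\log n$. The case $\beta\asymp n$, together with its volume growth, is listed as open in \cite{Mak26}. In this paper we treat all values of $\beta$.

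\subsection{Main results}

We consider connected simple graphs $G_n$ with $n\to\infty$ vertices which are almost regular of high degree, as in \cite{NP22}: for some $d=d(n)\to\infty$,
\begin{equation}\label{eq:reg}
\frac1n\sum_{v\in V}\Big|\frac{\deg_{G_n}(v)}{d}-1\Big|\longrightarrow0 .
\end{equation}
The main example is $K_n$, for which we take $d=n-1$.

The limits are built from the \emph{Poisson weighted infinite tree} (PWIT) $\cU$, with root $\rho$. Each of its vertices has infinitely many children, and the edges to them are labelled by the points of an independent rate one Poisson process on $(0,\infty)$. For $0<c<\infty$, give an edge with label $t$ the weight $e^{-ct}$, and let $\cF_c$ be the component of $\rho$ in the wired (weighted) uniform spanning forest of $\cU$; see Section~\ref{SS:PWIT}. Let $\cF_\infty$ be the component of $\rho$ in the wired minimal spanning forest of $\cU$, which is the local limit of the MST \cite{AS04,Add13,NT24}. Let $\cF_0$ be the local limit of the UST \cite{Gri80,NP22}: a ray started at $\rho$, with an independent Poisson(1) branching process attached to each of its vertices.

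\begin{theorem}\label{T:local}
Let $\cT$ be the RSTRE on graphs satisfying \eqref{eq:reg}, with $\beta=\beta(n)\ge0$.
\begin{enumerate}
\item If $\beta/d\to c\in[0,\infty]$, then $\cT$ converges locally in probability to $(\cF_c,\rho)$.
\item The degrees of $\rho$ in the trees $\cF_c$, $c\in[0,\infty]$, have pairwise different laws.
\end{enumerate}
Hence $\cT$ has a local limit under $\hP$ if and only if $\beta/d$ converges in $[0,\infty]$.
\end{theorem}

The last statement follows from i) and ii) by passing to subsequences. In particular, the UST limit occurs exactly when $\beta\ll d$, and the MST limit exactly when $\beta\gg d$. Up to the mode of convergence, the case $c=0$ of i) is contained in \cite{K25}. We include a short different proof of it.

Proposition~\ref{P:branching} describes the new limits as multi-type branching processes attached to a backbone. This gives their volume growth.

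\begin{theorem}\label{T:volume}
For $0<c<\infty$, the tree $\cF_c$ is almost surely one-ended, and
\[
\E|B_{\cF_c}(\rho,r)|=(1+o(1))\,\kappa(c)\frac{r^2}{2}\qquad\text{as }r\to\infty,
\]
where $\kappa(c)$ is given by \eqref{eq:kappa}. For an absolute constant $\kappa_0>0$ we have $\kappa_0(1+c)\le\kappa(c)\le4(1+c)$.
\end{theorem}

In contrast, the expected volume in $\cF_\infty$ is asymptotic to $r^3/36$ \cite{Mak26}. Solving $cr^2=n$ with $c=n^\alpha$ gives $r=n^{(1-\alpha)/2}$, the diameter conjectured in \cite{MSS24} for $\beta=n^{1+\alpha}$ and $0<\alpha<1/3$. This is only a heuristic, and we prove nothing about the diameter.

The case $c=\infty$ rests on an inequality that needs no assumption on the graph.

\begin{theorem}\label{T:MST}
For every finite connected graph and every $\beta>0$,
\[
\hE|\cT\setminus M|\le\frac{3|E|}{\beta}\qquad\text{and}\qquad \hE[L(\cT)-L(M)]\le\frac{\pi^2|E|}{3\beta^2}.
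\]
\end{theorem}

The first bound is sharp up to the constant; see Section~\ref{S:high}. It also shows that $\cT=M$ with high probability on $K_n$ if $\beta\gg n^2$. K\'usz \cite{K24} proved this for $\beta\gg n^2\log n$ and showed that it fails for $\beta\ll n^2$.

Finally, we consider the two other observables of \cite{Mak24}. The \emph{edge overlap} $\cO(\beta)$ is the quenched expectation of $|\cT\cap\cT'|$ for two independent samples from \eqref{eq:law}. For $0<c<\infty$, let $C$ be the effective conductance from $\rho$ to infinity in $\cU$ with weights $e^{-ct}$. Put $Q=1/C+1/C'$, where $C'$ is an independent copy of $C$. We write $Z_n\sim z_n$ if $Z_n/z_n\to1$ in $L^1(\P)$.

\begin{theorem}\label{T:overlap}
Let $\cT$ be the RSTRE on $K_n$.
\begin{enumerate}
\item If $0<\beta\ll n$, then
\[
\cO(\beta)\sim\beta\coth(\beta/2),\qquad \bE[L(\cT)]\sim n\Big(\frac1\beta-\frac1{e^\beta-1}\Big).
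\]
\item If $\beta/n\to c\in(0,\infty)$, then
\[
\cO(\beta)\sim n\Big(1-\frac1{2c}\E\Big[\frac Q{1+Q}\Big]\Big),\qquad
\bE[L(\cT)]\sim\frac1{2c^2}\,\E\int_0^Q\frac{\log(1+x)}x\,dx .
\]
\item If $\beta\gg n$, then $\cO(\beta)\sim n$ and $\bE[L(\cT)]\sim\zeta(3)$. More precisely for the overlap, $\E[n-1-\cO(\beta)]\sim n^2/(2\beta)$.
\end{enumerate}
\end{theorem}

The formulas in i) were proved in \cite{Mak24} for $\beta\ll n/\log n$. The first order asymptotics in iii) were proved in \cite{K25} for $\beta\gg n\log n$.

\subsection{Outline and proof ideas}

Section~\ref{S:prelim} collects preliminaries and constructs the limits. Sections~\ref{S:low}, \ref{S:crit} and \ref{S:high} cover $\beta\ll d$, $\beta\asymp d$ and $\beta\gg d$. Section~\ref{S:trees} studies the limiting trees.

For $\beta\asymp d$, effective resistances do not concentrate. Instead we use that wiring the boundary of a neighborhood can only remove edges from the tree. The wired forest already has expected degree $2$, so asymptotically nothing is removed. This counting principle is due to Aldous and Steele \cite{AS04} for the MST and to Aldous and Lyons \cite{AL07} for the UST. We need it for networks of diverging degree. For $\beta\ll d$, we compare $\cT$ with a random mapping, as Grimmett \cite{Gri80} did for the UST. For $\beta\gg d$, the earlier proofs lose logarithms in union bounds. We avoid these by bounding the entropy of $\cT$, which controls its excess length.

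To tell the limits apart, we show that the root degree is one plus a mixed Poisson variable, extending a formula of Aldous \cite{Ald90} for the MST. We do not know the law of $C$ in closed form. However, its lower tail can be computed exactly, and this allows us to read off $c$ from the mixing distribution.

\subsection{Notation}

Subgraphs are identified with their edge sets. We write $B_\Gamma(v,r)$ for the rooted ball of radius $r$ around $v$ in a graph $\Gamma$, and $|B_\Gamma(v,r)|$ for its number of vertices. The relations $f\ll g$ and $f\lesssim g$ mean $f=o(g)$ and $f=O(g)$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Throughout, $o$ and $o'$ are independent uniform vertices of $G_n$, independent of $(\omega,\cT)$.

\section{Preliminaries}\label{S:prelim}

\subsection{Electric networks and UST}

We refer to \cite{LP16} for electric networks. Let $p_e=\bP(e\in\cT)$, so that $\sum_ep_e=|V|-1$ and $\cO(\beta)=\sum_ep_e^2$. Let $R_e$ be the effective resistance between the endpoints of $e$ after $e$ has been deleted. It is independent of $\omega_e$. Kirchhoff's formula and the parallel law give
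\begin{equation}\label{eq:pe}
p_e=\frac{\w(e)R_e}{1+\w(e)R_e},
\end{equation}
read as $1$ if $R_e=\infty$.

For $U\subseteq V$, identify all vertices outside $U$ to one vertex $\partial$ and delete loops. Let $\cT^U$ and $M^U$ be the weighted UST and the MST of this \emph{wired} network, viewed as subsets of $E$. Thus $\cT^V=\cT$ and $M^V=M$.

\begin{lemma}\label{L:dom}
If $U\subseteq U'$, then $M^U\subseteq M^{U'}$, and given $\omega$ there is a coupling with $\cT^U\subseteq\cT^{U'}$.
\end{lemma}

\begin{proof}
An edge is missing from the MST exactly when its endpoints are joined by a path of shorter edges, and identifying vertices preserves such paths. For the second claim it suffices to identify two vertices. Join them by an auxiliary edge $f$. Conditioning the tree to contain $f$ identifies them, and conditioning it to avoid $f$ gives back the original network. By the Feder--Mihail theorem \cite{FM92} (see \cite[Section~4.2]{LP16}), the presence of $f$ is negatively correlated with every increasing event that ignores $f$. Strassen's theorem gives the coupling.
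\end{proof}

We also use the cycle popping form of Wilson's algorithm \cite[Section~4.1]{LP16}. Let $U\ne V$, and place under each $u\in U$ a stack of independent random walk steps from $u$. As long as the top steps contain a directed cycle, discard the steps of such a cycle. This procedure stops, and the final top steps have the law of $\cT^U$.

\subsection{Local limits}

Random graphs $\Gamma_n$ on $n$ vertices \emph{converge locally in probability} to $(\cF,\rho)$ if, for all $r$ and all finite rooted graphs $H$,
\[
\frac1n\big|\{v:B_{\Gamma_n}(v,r)\simeq H\}\big|\longrightarrow\P\big(B_\cF(\rho,r)\simeq H\big)\quad\text{in probability}.
\]
Equivalently, by a second moment computation, the balls around $o$ and $o'$ converge in law to two independent copies of $B_\cF(\rho,r)$. Keeping only the ball around $o$ gives local convergence under the averaged law, the notion used in \cite{Mak24}.

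\begin{lemma}\label{L:perturb}
Let $\Gamma,\Gamma'$ be graphs on a finite set $V$, let $r,A\ge1$, and put $V_A=\{u:|B_\Gamma(u,2r)|\le A\}$. For every $f:V\to[0,\infty)$,
\begin{equation}\label{eq:transport}
\sum_{u\in V_A}\ \sum_{v\in B_\Gamma(u,r)}f(v)\le A\sum_{v\in V}f(v).
\end{equation}
Moreover, $B_\Gamma(u,r)=B_{\Gamma'}(u,r)$ for all but at most $|V\setminus V_A|+2A|\Gamma\triangle\Gamma'|$ vertices $u$.
\end{lemma}

\begin{proof}
If $v\in B_\Gamma(u,r)$ for some $u\in V_A$, then $B_\Gamma(v,r)\subseteq B_\Gamma(u,2r)$. So $v$ is counted at most $A$ times. For the second claim, let $f$ be the indicator of the endpoints of the edges in $\Gamma\triangle\Gamma'$.
\end{proof}

\begin{lemma}\label{L:perc}
Assume \eqref{eq:reg} and fix $\lambda>0$ and $k\ge1$. Keep each edge of $G_n$ independently with probability $p=(\lambda+o(1))/d$. With high probability, the balls of radius $k$ around $o$ and $o'$ in the resulting graph are disjoint trees, all of whose vertices have degree $(1+o(1))d$ in $G_n$. They converge in law to the first $k$ generations of two independent Poisson$(\lambda)$ branching processes.
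\end{lemma}

\begin{proof}
Let $\eps_n$ be the square root of the left side of \eqref{eq:reg}, and let $D=\{v:|\deg(v)-d|>\eps_nd\}$. Then $\sum_{v\in D}(1+\deg(v)/d)=o(n)$, so $o\notin D$ with high probability. The expected number of retained paths of length $j\geq1$ from $o$ whose last vertex is their only vertex in $D$ is at most
\[
\frac1n\sum_{v\in D}\deg(v)\big((1+\eps_n)d\big)^{j-1}p^j=o(1).
\]
Hence, with high probability, breadth-first searches of depth $k$ from $o$ and $o'$ avoid $D$. At each step they then find a binomial number of new vertices, which is asymptotically Poisson$(\lambda)$. A set of $A$ discovered vertices spans at most $A^2$ further edges, each retained with probability $O(1/d)$. So with high probability the searches neither meet nor close a cycle.
\end{proof}

\subsection{Wired forests on the PWIT}\label{SS:PWIT}

Let $U_k$ be the finite set of vertices of $\cU$ joined to $\rho$ by at most $k$ edges, all with label at most $k$. Wire the complement of $U_k$. For $0<c<\infty$ the resulting network has finite total weight, and we let $\fF^k$ be its weighted UST. For $c=\infty$ we let $\fF^k$ be its MST with respect to the labels. By Lemma~\ref{L:dom} we may take $\fF^k$ increasing in $k$. The \emph{wired forest} is $\fF=\bigcup_k\fF^k$, and $\cF_c$ is the component of $\rho$ in $\fF$.

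Let $0<c<\infty$. For a vertex $v$, let $C_v$ be the effective conductance from $v$ to infinity in the subtree below $v$, so that $C=C_\rho$. For $v\neq\rho$, let $t_v$ and $\w_v$ be the label and weight of the edge to its parent, and put
\[
X_v=\frac{\w_vC_v}{\w_v+C_v}\le\w_v\le1,\qquad Y_v=\frac{\w_v}{\w_v+C_v}.
\]
The series and parallel laws give $C_v=\sum_uX_u$, where $u$ runs over the children of $v$. In particular $C$ has finite moments. The edges with label at most $2$ form supercritical branching processes, which are transient when they survive \cite{Lyo90}. Thus $\P(C>0)>0$, and since $\rho$ has infinitely many children, $C>0$ almost surely.

The children of $\rho$, marked by their labels and subtrees, form a Poisson process of intensity $dt\,\P(d\cU)$. We will often apply the Mecke formula to it. Inside integrals over $t$ we abbreviate $\w=e^{-ct}$, $X=\w C/(\w+C)$ and $Y=\w/(\w+C)$.

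\begin{lemma}\label{L:forest}
Let $0<c<\infty$. Given $\cU$, the forest $\fF$ can be sampled by declaring vertices \emph{free} or \emph{bound} as follows, starting with $\rho$ free.
\begin{itemize}
\item A free vertex $v$ selects one child, choosing $u$ with probability $X_u/C_v$. The edge $vu$ is included and $u$ is free.
\item Independently, each unselected child $u$ of any vertex is bound with probability $Y_u$, and is then joined to its parent. Otherwise $u$ is free and this edge is omitted.
\end{itemize}
The forest is locally finite, and with $p(t)=\w Q/(1+\w Q)$,
\begin{equation}\label{eq:deg2}
\E\deg_\fF(\rho)=\int_0^\infty\E[p(t)]\,dt=\frac1c\,\E\log(1+Q)=2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$ and consider the part of the wired network below $v\in U_k$, together with $\partial$. Let $Z_v$ be the total weight of its spanning trees, and $Z_v^0$ the same quantity when $v$ is identified with $\partial$. For $v\notin U_k$ put $Z_v=1$ and $Z_v^0=0$. With $u,u'$ running over the children of $v\in U_k$,
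\[
Z_v^0=\prod_u(Z_u+\w_uZ_u^0),\qquad Z_v=\sum_u\w_uZ_u\prod_{u'\ne u}(Z_{u'}+\w_{u'}Z_{u'}^0).
\]
So $\fF^k$ is sampled by the stated rule, with $C_v$ replaced by $Z_v/Z_v^0$. This ratio is the conductance from $v$ to $\partial$, and it decreases to $C_v$ as $k\to\infty$. The rule for $\fF$ follows.

Let $u$ be a child of $\rho$ and put $C'=C_\rho-X_u$. Given $\cU$, the probabilities that $u$ is selected and that $u$ is bound are, respectively,
\begin{equation}\label{eq:two}
\frac{\w_uC_u}{\w_uC_u+\w_uC'+C_uC'}\qquad\text{and}\qquad\frac{\w_uC'}{\w_uC_u+\w_uC'+C_uC'} .
\end{equation}
Under the Mecke formula, $C_u$ and $C'$ become independent copies of $C$, and the two terms add up to $p(t)$. By symmetry, the expected number of bound children equals the expected number of selected children, which is $1$. This proves \eqref{eq:deg2}. It follows that $\E\sum_uY_u=c^{-1}\E\log(1+1/C)\le2$, so every vertex has finitely many bound children.
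\end{proof}

For $c=\infty$ we recall the degree distribution found by Aldous \cite{Ald90}.

\begin{lemma}\label{L:Aldous}
For $c=\infty$ the forest $\fF$ is locally finite, and $\deg_\fF(\rho)-1$ is Poisson with random mean $\Psi_\infty(\xi)$, where $\xi$ is uniform on $(0,1)$ and
\[
\Psi_\infty(x)=\int_0^x\frac{\log(1/y)}{1-y}\,dy .
\]
In particular, $\E\deg_\fF(\rho)=2$.
\end{lemma}

\begin{proof}
Let $\tau_v$ be the infimum of all $t$ such that $v$ is joined to infinity, in the subtree below $v$, by labels at most $t$. Then $\P(\tau_v>t)$ is the extinction probability of a Poisson$(t)$ branching process. So $\tau_v=\log(1/\xi_v)/(1-\xi_v)$ with $\xi_v$ uniform on $(0,1)$.

For the children $u$ of $\rho$ put $y_u=\max\{t_u,\tau_u\}$, so that $\tau_\rho=\min_uy_u$. Almost surely, $\rho u\in\fF$ if and only if $t_u<\max\{\tau_u,\min_{u'\ne u}y_{u'}\}$. This holds for the child minimizing $y_u$. For any other child it is equivalent to $t_u<\tau_u$. Given $\tau_\rho=x$, the number of these other children is Poisson with mean $\E[\tau_u;\tau_u>x]$, which equals $\Psi_\infty(\xi_\rho)$. Also $\int_0^1\Psi_\infty(x)\,dx=\int_0^1\log(1/y)\,dy=1$. Finally, the part of $\fF$ below $v$ is contained in the wired forest of the subtree below $v$, so all degrees are finite.
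\end{proof}

\section{Low disorder}\label{S:low}

In this section, except in Lemma~\ref{L:tail}, we assume $\beta\ll d$. Let $\mu=\E[\w(e)]$ and $\hw(e)=\w(e)/(d\mu)$. Since $1/\mu\le1+\beta$,
\begin{equation}\label{eq:hw}
\E[\hw(e)]=\frac1d,\qquad \hw(e)\le\eps_n:=\frac{1+\beta}d\longrightarrow0 .
\end{equation}

\subsection{Effective resistance, overlap and length}

Here $G_n=K_n$ with $n\geq4$. The $n-2$ paths of length two between the endpoints of $e$ show that
\begin{equation}\label{eq:Rdet}
R_e\le\frac{2e^\beta}{n-2}.
\end{equation}

\begin{lemma}\label{L:tail}
For all $\beta\ge0$, all $p,x\in(0,1]$ and all integers $1\le j\le1/p$,
\[
\P\big(R_e>xe^{\beta jp}\big)\le\Big(\frac4{npx}\Big)^j .
\]
\end{lemma}

\begin{proof}
Let $R'$ be the analogue of $R_e$ in the Erd\H{o}s--R\'enyi graph $G_{n,p}$ with unit weights. Summing \eqref{eq:pe} over the edges of all components gives $\binom n2p\,\E[R'/(1+R')]\le n-1$. By Markov's inequality, $\P(R'>x)\le4/(npx)$. The edges $f$ with $\omega_f\le jp$ have weight at least $e^{-\beta jp}$. They form a copy of $G_{n,jp}$, which can be coupled to contain $j$ independent copies of $G_{n,p}$. By Rayleigh's monotonicity principle, $R_e>xe^{\beta jp}$ forces $R'>x$ in all $j$ copies.
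\end{proof}

\begin{lemma}\label{L:Rtwo}
If $\beta\ll n$, then $\hat R_e:=d\mu R_e$ converges to $2$ in $L^2(\P)$.
\end{lemma}

\begin{proof}
By \eqref{eq:hw}, the sum of $\hw$ over the edges other than $e$ at an endpoint of $e$ tends to $1$ in probability. These two edge sets are disjoint cutsets, so the Nash-Williams inequality gives $\hat R_e\ge2-o(1)$ in probability. On the other hand, \eqref{eq:pe} gives
\begin{equation}\label{eq:sandwich}
\frac{\hat R_e}{1+\eps_n\hat R_e}\le\frac{p_e}{\hw(e)}\le\hat R_e .
\end{equation}
By symmetry $\E[p_e]=2/n$, and $\hat R_e$ is independent of $\hw(e)$. So the left side of \eqref{eq:sandwich} has mean at most $2$. Hence $\hat R_e\to2$ in probability.

It remains to bound $\E[\hat R_e^3]$. For $\beta<4$ use \eqref{eq:Rdet}. For $\beta\ge4$ we have $\hat R_e\le nR_e/\beta$. Lemma~\ref{L:tail} with $p=1/\beta$ gives
\[
\P(nR_e/\beta>e^4y)\le(4/y)^4\quad(0<y\le n/\beta),\qquad \P(R_e>e^j)\le(4\beta/n)^j\quad(j\ge4),
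\]
where the second probability vanishes for $j>\beta$ by \eqref{eq:Rdet}. By the first bound, the event $R_e\le e^4$ contributes $O(1)$ to $\E[\hat R_e^3]$. By the second, its complement contributes at most $(n/\beta)^3\sum_{j\ge4}e^{3j+3}(4\beta/n)^j=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:overlap}~i)]
Both bounds in \eqref{eq:sandwich} are independent of $\omega_e$ and tend to $2$ in $L^2$. Therefore
\[
\E\big|p_e^2-4\hw(e)^2\big|=o\big(\E[\hw(e)^2]\big),\qquad
\E\big[\omega_e|p_e-2\hw(e)|\big]=o\big(\E[\omega_e\hw(e)]\big).
\]
The sums $\sum_e\w(e)^2$ and $\sum_e(1+\beta)\omega_e\w(e)$ have independent terms in $[0,2]$, and their means are of order $n^2/(1+\beta)\to\infty$. So they are asymptotic to their means. We obtain
\[
\cO(\beta)\sim\frac{2\,\E[\w(e)^2]}{\mu^2},\qquad \bE[L(\cT)]\sim\frac{n\,\E[\omega_e\w(e)]}\mu,
\]
and evaluating the expectations gives the claim.
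\end{proof}

\subsection{Local limit}

\begin{proof}[Proof of Theorem~\ref{T:local}~i) for $c=0$]
Given $\omega$, attach to each directed edge $(u,v)$ an independent exponential clock of rate $\hw(uv)$. Let $f(u)$ be the endpoint of the outgoing edge of $u$ with the smallest clock. Fix $\lambda>0$, let $W$ be the set of vertices whose outgoing clocks all exceed $\lambda$, and put
\[
\Gamma_\lambda=\big\{\{u,f(u)\}:u\notin W\big\}.
\]

We first find the local limit of $\Gamma_\lambda$. Under the averaged law, the pairs of clocks on different edges are i.i.d. By \eqref{eq:hw}, a given clock is at most $x$ with probability $(x+o(1))/d$, and both clocks of an edge are at most $\lambda$ with probability $o(1/d)$. Apply Lemma~\ref{L:perc} to the edges with a clock at most $\lambda$. Around $o$ and $o'$ they converge to two independent copies of the following tree. Each vertex has outgoing and incoming edges to its children, whose clocks form two independent rate one Poisson processes on $[0,\lambda]$. Hence $\Gamma_\lambda$ converges locally in probability to the component $\mathcal P_\lambda$ of the root when every vertex of this tree keeps only its earliest outgoing edge, if it has one.

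As $\lambda\to\infty$, $\mathcal P_\lambda$ increases to $\mathcal P_\infty$. In $\mathcal P_\infty$ the outgoing edges from the root form a ray. An incoming edge from a child with clock $x$ is kept with probability $e^{-x}$, independently of the incoming edges of that child. Each vertex thus keeps a Poisson(1) number of incoming edges from its children, and $\mathcal P_\infty$ has the law of $\cF_0$.

Let $N$ be the number of vertices whose orbit under $f$ never meets $W$. In the limiting tree, the orbit of the root stops at each step with probability $e^{-\lambda}$. So $\hE N=o(n)$ and $\hE|W|=(e^{-\lambda}+o(1))n$. Given $\omega$, the $f(u)$ are independent random walk steps. They are independent of $W$, because the minimum of independent exponential variables is independent of its position. If $W\neq\emptyset$, use them as the top steps in Wilson's algorithm for $\cT^{V\setminus W}$. Steps on a directed path to $W$ are never discarded. By Lemma~\ref{L:dom} we can therefore couple $\cT$ so that it shares at least $n-|W|-N$ edges with $\Gamma_\lambda$, and then
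\[
|\cT\triangle\Gamma_\lambda|\le|W|+2N .
\]
If $W=\emptyset$, then $N=n$ and this bound is trivial. By Lemma~\ref{L:perturb},
\[
\limsup_{n\to\infty}\hP\big(B_\cT(o,r)\ne B_{\Gamma_\lambda}(o,r)\big)\le\P\big(|B_{\cF_0}(\rho,2r)|>A\big)+2Ae^{-\lambda}.
\]
Letting $\lambda\to\infty$ and then $A\to\infty$ completes the proof.
\end{proof}

\section{Critical disorder}\label{S:crit}

Give each edge of $G_n$ the label $t_e=d\omega_e$, so that $\w(e)=e^{-c_nt_e}$ with $c_n=\beta/d$. We assume $c_n\to c\in(0,\infty)$. In Section~\ref{SS:critlocal} we also allow $c=\infty$, with the convention that $\cT$ and $\cT^U$ then stand for $M$ and $M^U$.

\subsection{Local limit}\label{SS:critlocal}

Let $H_\lambda$ be the graph of edges with $t_e\le\lambda$, and let $U_k(v)$ be the vertex set of $B_{H_k}(v,k)$. In a wired network we merge parallel edges to $\partial$, adding their weights or, for $c=\infty$, keeping the smallest label. This does not affect the degrees in the spanning tree.

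\begin{lemma}\label{L:wired}
Fix $k$ and let $U=U_k(o)\cup U_k(o')$. The labelled trees $B_{H_k}(o,k)$ and $B_{H_k}(o',k)$, together with the quenched law of $\cT^U$, converge in distribution to two independent copies of the labelled tree on $U_k\subset\cU$, together with the product of the conditional laws of $\fF^k$. The same holds with a single root.
\end{lemma}

\begin{proof}
Let $\lambda>k$. By Lemma~\ref{L:perc}, the labelled balls of radius $k+1$ around $o$ and $o'$ in $H_\lambda$ converge to the corresponding balls in two independent copies of $\cU$. In particular, with high probability all edges inside $U$ other than those of the two trees have label above $\lambda$. For $c<\infty$, given $H_\lambda$, the edges with label above $\lambda$ at a vertex of degree $(1+o(1))d$ have expected total weight at most $(1+o(1))e^{-c\lambda}/c$.

Now let $\lambda\to\infty$. The weights of the wired network converge to those of two independent copies of the wired network on $U_k$, glued at $\partial$. The law of the weighted UST is continuous in the weights, and it factorizes over the two copies. For $c=\infty$, the labels of the tree edges and of the merged edges converge and the limits are distinct, while all other labels tend to infinity. So the MST converges as well.
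\end{proof}

We measure the effect of wiring by
\[
\delta_k(v):=\bE\deg_\cT(v)-\bE\deg_{\cT^{U_k(v)}}(v),
\]
which is non-negative by Lemma~\ref{L:dom}. Since $\hE\deg_\cT(o)\le2$, Lemma~\ref{L:wired} and Fatou's lemma give
\begin{equation}\label{eq:delta}
\limsup_{n\to\infty}\E[\delta_k(o)]\le\eta_k:=2-\E\deg_{\fF^k}(\rho).
\end{equation}
By monotone convergence and Lemmas~\ref{L:forest} and \ref{L:Aldous}, $\eta_k\to0$ as $k\to\infty$.

\begin{proposition}\label{P:conv}
Assume \eqref{eq:reg}. If $\beta/d\to c\in(0,\infty)$, then the RSTRE converges locally in probability to $(\cF_c,\rho)$. The MST converges locally in probability to $(\cF_\infty,\rho)$.
\end{proposition}

\begin{proof}
Fix $r\geq1$ and $\eps>0$. As $\fF$ is locally finite, we can choose $\lambda$ so that, with probability at least $1-\eps$, all edges of $\fF$ touching $B_\fF(\rho,r)$ have label at most $\lambda$. By Lemma~\ref{L:perc}, we can choose $A$ so that $\P(|B_{H_\lambda}(o,2r)|>A)\le\eps$ for large $n$. Let $k\ge\lambda$ and $U=U_{k+r}(o)\cup U_{k+r}(o')$. Given $(\omega,o,o')$, couple the trees so that $\cT^U\subseteq\cT$.

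If $v\in B_{H_\lambda}(o,r)$, then $U_k(v)\subseteq U$. By Lemma~\ref{L:dom}, the conditional probability that $\cT\setminus\cT^U$ contains an edge at $v$ is then at most
\[
\bE\deg_\cT(v)-\bE\deg_{\cT^U}(v)\le\delta_k(v).
\]
By \eqref{eq:transport} with $\Gamma=H_\lambda$, the probability that this happens for some $v\in B_{H_\lambda}(o,r)$ is at most $\eps+A\,\E[\delta_k(o)]$. Furthermore, Lemma~\ref{L:wired} and $\fF^{k+r}\subseteq\fF$ show that $B_{\cT^U}(o,r)\subseteq B_{H_\lambda}(o,r)$ with probability at least $1-\eps-o(1)$. Together with \eqref{eq:delta}, this gives
\[
\limsup_{n\to\infty}\hP\big(B_\cT(o,r)\ne B_{\cT^U}(o,r)\big)\le2\eps+A\eta_k ,
\]
and the same holds for $o'$.

As $n\to\infty$, the two balls in $\cT^U$ converge to independent copies of $B_{\fF^{k+r}}(\rho,r)$, outside an event of probability at most $2\eps+o(1)$ on which they use a label above $\lambda$. Almost surely, $B_{\fF^{k+r}}(\rho,r)=B_\fF(\rho,r)$ for all large $k$. We conclude by letting $k\to\infty$ and then $\eps\to0$.
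\end{proof}

This proves Theorem~\ref{T:local}~i) for $0<c<\infty$.

\subsection{Overlap and length}

\begin{proof}[Proof of Theorem~\ref{T:overlap}~ii)]
With $p(t)$ as in Lemma~\ref{L:forest}, define
\[
\nu_n(f)=\frac1n\sum_ep_e\,f(t_e,p_e),\qquad \nu(f)=\frac12\int_0^\infty\E\big[p(t)f(t,p(t))\big]\,dt .
\]
First let $f$ be Lipschitz on $[0,\infty)\times[0,1]$ and zero for $t>\lambda$. Then $\nu_n(f)$ is the average over $v$ of $F(v)=\frac12\sum_{e\ni v}p_ef(t_e,p_e)$. For $k\ge\lambda$, define $F_k(v)$ in the same way, with $p_e$ replaced by $\bP(e\in\cT^{U_k(v)})\le p_e$. Then $|F(v)-F_k(v)|\lesssim\delta_k(v)$, with a constant depending only on $f$.

By Lemma~\ref{L:wired}, $F_k(o)$ and $F_k(o')$ converge to two independent copies of the corresponding quantity for $\fF^k$. They have bounded moments, since $|F_k(o)|\lesssim\deg_{H_\lambda}(o)$. So the average of $F_k$ converges in $L^2$ to a constant. By \eqref{eq:two} and dominated convergence, this constant tends to $\nu(f)$ as $k\to\infty$. With \eqref{eq:delta} we obtain $\nu_n(f)\to\nu(f)$ in $L^1$.

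Next, Lemma~\ref{L:tail} with $p=8/n$, $x=1$ and $j=\lfloor t/16\rfloor$ gives $\P(R_e>e^{c_nt/2})\le2^{-\lfloor t/16\rfloor}$ for $t\le d$. By \eqref{eq:pe},
\[
\E\big[\nu_n(t\,1_{t>\lambda})\big]\le\frac12\int_\lambda^\infty t\big(e^{-c_nt/2}+2^{-\lfloor t/16\rfloor}\big)\,dt ,
\]
which tends to $0$ as $\lambda\to\infty$, uniformly in large $n$. So the convergence extends to $f(t,p)=p$ and $f(t,p)=t$, for which $\nu_n(f)$ equals $\cO(\beta)/n$ and $(d/n)\bE[L(\cT)]$, respectively. Finally, $p'(t)=-c\,p(t)(1-p(t))$ and $\int_t^\infty p(s)\,ds=c^{-1}\log(1+Qe^{-ct})$. Therefore
\[
\int_0^\infty p(t)(1-p(t))\,dt=\frac1c\,\frac Q{1+Q},\qquad \int_0^\infty t\,p(t)\,dt=\frac1{c^2}\int_0^Q\frac{\log(1+x)}x\,dx .
\]
Together with \eqref{eq:deg2}, these give the stated constants.
\end{proof}

\section{High disorder}\label{S:high}

By \eqref{eq:pe}, $\partial p_e/\partial\omega_e=-\beta p_e(1-p_e)$. Integrating over $\omega_e$ with the other variables fixed, we get for every non-negative function $\varphi$ with $\varphi(1)=0$ that
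\begin{equation}\label{eq:logistic}
\E[\varphi(p_e)]\le\frac1\beta\int_0^1\frac{\varphi(p)}{p(1-p)}\,dp .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:MST}]
Since $Z\ge e^{-\beta L(M)}$, the Shannon entropy of \eqref{eq:law} equals
\[
\beta\,\bE[L(\cT)]+\log Z\ge\beta\,\bE[L(\cT)-L(M)].
\]
By subadditivity, this entropy is at most $\sum_e\varphi(p_e)$, where $\varphi(p)=-p\log p-(1-p)\log(1-p)$. For this $\varphi$ the integral in \eqref{eq:logistic} is $2\zeta(2)=\pi^2/3$. This proves the second inequality.

To pass from length to the number of edges, we use the excess of an edge, following Aldous, Bordenave and Lelarge \cite{ABL08}. Let $G(x)=\{e:\omega_e\le x\}$. Let $\sigma_e\in[0,\infty]$ be the least $x$ for which the endpoints of $e$ are connected in $G(x)\setminus\{e\}$. Then $\sigma_e$ is independent of $\omega_e$, and almost surely $e\notin M$ if and only if $\omega_e>\sigma_e$.

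Let $T$ be a spanning tree. The edges of $T$ whose endpoints are connected in $G(x)$ form a forest, each of whose trees lies within the vertex set of a component of $G(x)$. There are at most $|M\cap G(x)|$ of them, because $M\cap G(x)$ spans every component. They include $T\cap G(x)$ and all $e\in T$ with $\sigma_e\le x<\omega_e$. Hence
\[
L(T)-L(M)=\int_0^1\big(|M\cap G(x)|-|T\cap G(x)|\big)\,dx\ge\sum_{e\in T\setminus M}(\omega_e-\sigma_e).
\]
It follows that for every $\eps>0$,
\[
|T\setminus M|\le\frac{L(T)-L(M)}\eps+\sum_{e:\,\omega_e>\sigma_e}\Big(1-\frac{\omega_e-\sigma_e}\eps\Big)_+ .
\]
The last sum has expectation at most $\eps|E|/2$. Taking $\eps=2/\beta$ gives
\[
\hE|\cT\setminus M|\le\Big(\frac{\pi^2}6+1\Big)\frac{|E|}\beta\le\frac{3|E|}\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}~i) for $c=\infty$]
By \eqref{eq:reg} we have $|E|=(1+o(1))nd/2$. So Theorem~\ref{T:MST} gives $\hE|\cT\triangle M|=o(n)$. By Proposition~\ref{P:conv} and Lemma~\ref{L:perturb} with $\Gamma=M$, the balls $B_\cT(o,r)$ and $B_M(o,r)$ are equal with high probability. Thus $\cT$ and $M$ have the same local limit.
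\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:overlap}~iii)]
By Frieze's theorem \cite{Fri85}, $L(M)\to\zeta(3)$ in probability and in expectation, hence in $L^1$. Theorem~\ref{T:MST} gives $\hE[L(\cT)-L(M)]\to0$, which proves the claim about the length. Next, $n-1-\cO(\beta)=\sum_ep_e(1-p_e)\geq0$, and integrating over $\omega_e$ gives
\[
\E[n-1-\cO(\beta)]=\frac1\beta\binom n2\,\E\Big[\frac{R_e}{1+R_e}-\frac{e^{-\beta}R_e}{1+e^{-\beta}R_e}\Big].
\]
The total weight at a vertex has mean at most $n/\beta\to0$, so $R_e\to\infty$ in probability. By \eqref{eq:Rdet}, $e^{-\beta}R_e\to0$. The last expectation therefore tends to $1$.
\end{proof}

For two independent samples, $|\cT\setminus\cT'|\le|\cT\setminus M|+|\cT'\setminus M|$, and the left side has quenched mean $n-1-\cO(\beta)$. So $\hE|\cT\setminus M|\ge(1-o(1))|E|/(2\beta)$ on $K_n$ when $\beta\gg n$. This shows that the first bound of Theorem~\ref{T:MST} has the right order.

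\section{The limiting trees}\label{S:trees}

Unless stated otherwise, $0<c<\infty$ and $a=1/c$. For $s\ge0$ define
\[
g(s)=\E[e^{-sC}],\qquad h=-g',\qquad\Lambda=-\log g,\qquad\phi=\Lambda'=h/g .
\]
Since $C=\sum_uX_u$ is a sum over a Poisson process,
\begin{equation}\label{eq:Lambda}
\Lambda(s)=\int_0^\infty\E[1-e^{-sX}]\,dt .
\end{equation}
We will evaluate such integrals with the substitution $y=Y$ at fixed $C$, for which
\begin{equation}\label{eq:subst}
X=Cy,\qquad |dt|=\frac{a\,dy}{y(1-y)},\qquad 0<y<\frac1{1+C}.
\end{equation}

\subsection{A branching process description}

Let $I_0(z)=\sum_{j\ge0}(z/2)^{2j}/(j!)^2$, and consider the positive symmetric kernel
\[
K(s,s')=\int_0^\infty\w\,e^{-\w(s+s')}I_0\big(2\w\sqrt{ss'}\big)\,dt .
\]
Bessel kernels of this kind are familiar from the spectral theory of sparse random matrices \cite{RB88}. Integrating the series term by term gives
\[
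\int_0^\infty\w\,e^{-\w(s+s')}I_0\big(2\w\sqrt{ss'}\big)e^{-s'C}\,ds'=\frac{\w}{\w+C}\exp\Big(-s\w+\frac{s\w^2}{\w+C}\Big)=Ye^{-sX}.
\]
Hence, for every value of $C>0$,
\begin{equation}\label{eq:Bessel}
\int_0^\infty Ye^{-sX}\,dt=\int_0^\infty K(s,s')e^{-s'C}\,ds' .
\end{equation}

Consider the branching process in which the types of the children of a type $s$ individual form a Poisson process on $(0,\infty)$ with intensity $K(s,s')g(s')\,ds'$. Let $\cD_s$ be its family tree, started from one individual of type $s$.

\begin{proposition}\label{P:branching}
Let $(S_k)_{k\ge0}$ be the Markov chain on $(0,\infty)$ with initial density $h$ and transition density $g(s)K(s,s')h(s')/h(s)$. Take a ray $\rho=x_0,x_1,\dots$ and, given the chain, root an independent copy of $\cD_{S_k}$ at each $x_k$. The resulting tree has the law of $\cF_c$.
\end{proposition}

\begin{proof}
Let $\P_s(d\cU)=e^{-sC}\P(d\cU)/g(s)$. Under $\P_s$, the marked children of $\rho$ form a Poisson process of intensity $e^{-sX}dt\,\P(d\cU)$. Apply the rule of Lemma~\ref{L:forest} with $\rho$ bound instead of free. The bound children then form a Poisson process of intensity $Ye^{-sX}dt\,\P(d\cU)$. By \eqref{eq:Bessel}, their subtrees form a Poisson process of intensity
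\[
\int_0^\infty K(s,s')g(s')\,\P_{s'}(d\cU)\,ds' .
\]
By induction on the height, the component of a bound root under $\P_s$ has the law of $\cD_s$.

Now let $\rho$ be free and let $\cU$ have law $\P$. Given $\cU$, let $S$ be exponential with rate $C$, independent of $\fF$. Then $S$ has density $h$, and the law of $\cU$ given $S=s$ is $Ce^{-sC}\P(d\cU)/h(s)$. Given $\cU$, the probability that the child $u$ is selected and $S\in ds$ is $X_ue^{-sC_\rho}ds$.

Condition on $S=s$. By the Mecke formula, the tree obtained by deleting the selected branch has law $\P_s$. On this part $\rho$ acts as a bound vertex, so it contributes a copy of $\cD_s$. The subtree below the selected child is independent of this part. By \eqref{eq:Bessel} and $X=CY$, its law is
\[
\frac{g(s)}{h(s)}\Big(\int_0^\infty Xe^{-sX}\,dt\Big)\P(d\cU)=\int_0^\infty\frac{g(s)K(s,s')h(s')}{h(s)}\,\frac{Ce^{-s'C}\P(d\cU)}{h(s')}\,ds' .
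\]
Thus the stated transition density integrates to one. Moreover, the subtree is obtained by drawing $s'$ from this density and then sampling $\cU$ given $S=s'$. The selected child is free, so we can iterate.
\end{proof}

From now on $S=S_0$. By \eqref{eq:Bessel} and \eqref{eq:subst}, the mean number of children of a type $s$ individual is
\begin{equation}\label{eq:Phi}
\Phi(s)=a\,\E\int_0^{1/(1+C)}\frac{e^{-sCy}}{1-y}\,dy .
\end{equation}
This function is continuous and decreases to $0$. By \eqref{eq:deg2}, $\Phi(0)=a\,\E\log(1+1/C)\le2$.

\subsection{The root degree determines \texorpdfstring{$c$}{c}}

As $\P(S>s)=g(s)$, the variable $g(S)$ is uniform on $(0,1)$. Put $\Psi_c=\Phi\circ g^{-1}$ and $\Psi_0\equiv1$, and recall $\Psi_\infty$ from Lemma~\ref{L:Aldous}. For every $c\in[0,\infty]$, the variable $\deg_{\cF_c}(\rho)-1$ is then Poisson with random mean $\Psi_c(\xi)$, where $\xi$ is uniform on $(0,1)$.

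\begin{lemma}\label{L:Psi}
For every $c\in[0,\infty]$ we have $\log\Psi_c(x)/\log x\to\min\{c,1\}$ as $x\downarrow0$. If $c\ge1$, then
\begin{equation}\label{eq:Ac}
\lim_{x\downarrow0}\Big(\frac{\Psi_c(x)}x-\log\frac1x\Big)=1+\sum_{k\ge1}\frac2{ck(c^2k^2-1)},
\end{equation}
where the right side is read as $\infty$ for $c=1$ and as $1$ for $c=\infty$.
\end{lemma}

\begin{proof}
The cases $c=0$ and $c=\infty$ follow from the explicit formulas. Let $0<c<\infty$. In this proof, implicit constants may depend on $c$, and limits are taken as $s\to\infty$.

\smallskip\noindent\emph{Step 1: the tail of $g$.}
With $\gamma$ denoting Euler's constant, we have
\[
\int_0^z\frac{1-e^{-y}}y\,dy=\log z+\gamma+E_1(z),\qquad 0\le E_1(z):=\int_z^\infty\frac{e^{-y}}y\,dy\le\log\Big(1+\frac1z\Big).
\]
Insert \eqref{eq:subst} into \eqref{eq:Lambda} and use $\frac1{y(1-y)}=\frac1y+\frac1{1-y}$. This gives
\[
\Lambda(s)=a\,\E\Big[\log\frac{sC}{1+C}+\gamma+E_1\Big(\frac{sC}{1+C}\Big)\Big]+\Phi(0)-\Phi(s).
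\]
The term $a\,\E\log(C/(1+C))$ cancels $\Phi(0)$. By dominated convergence,
\begin{equation}\label{eq:gtail}
\Lambda(s)=a(\log s+\gamma)+o(1),\qquad\text{that is,}\qquad g(s)=(1+o(1))e^{-a\gamma}s^{-a}.
\end{equation}
In particular $g(sy)/g(s)\to y^{-a}$. For $s\ge1$ we also have
\begin{equation}\label{eq:gdom}
\frac{g(sy)}{g(s)}\lesssim y^{-a}\quad(y>0),\qquad\Big|\frac{g(sy)}{g(s)}-1\Big|\lesssim|1-y|\quad(\tfrac12\le y\le2).
\end{equation}
The second bound holds because $h$ is decreasing and $h(s/2)\le4g(s/4)/s$.

\smallskip\noindent\emph{Step 2: $c<1$.}
Here $\E[1/C]=\int_0^\infty g<\infty$ by \eqref{eq:gtail}. The range $y\le1/2$ contributes at most $2a\,\E[1/C]/s$ to \eqref{eq:Phi}. As $\log(1+1/C)\le\log(1+s)+1/(sC)$, the range $y>1/2$ contributes at most
\[
a\,g(s/2)\log(1+s)+a\,\E[1/C]/s\lesssim1/s.
\]
The range $y\le1/s$ contributes at least $(a/s)\,\E[e^{-C};1+C\le s]$. So $\Phi(s)\asymp1/s\asymp g(s)^c$, which means $\Psi_c(x)\asymp x^c$.

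\smallskip\noindent\emph{Step 3: $c\ge1$.}
Write $\Phi(s)=a(J_1+J_2-J_3)$, where
\begin{gather*}
J_1=\E\big[e^{-sC}\log(1+1/C)\big],\qquad J_2=\int_0^1\frac{g(sy)-g(s)}{1-y}\,dy,\\
J_3=\E\int_{1/(1+C)}^1\frac{e^{-sCy}-e^{-sC}}{1-y}\,dy .
\end{gather*}
Distinguishing between $C\le1$ and $C>1$, we find
\[
0\le J_3\le\E\big[sC^2e^{-sC/(1+C)}\big]\lesssim\frac{g(s/4)}s+se^{-s/2}=o(g(s)).
\]
Next, $\log(1+1/C)=\int_0^\infty e^{-szC}(1-e^{-sz})\,dz/z$, so
\[
\frac{J_1}{g(s)}=\int_0^\infty\frac{g(s(1+z))}{g(s)}\,\frac{1-e^{-sz}}z\,dz .
\]
If the ratio in the integrand is replaced by $1/(1+z)$, the integral becomes $\log s+\gamma+o(1)$. By \eqref{eq:gdom} and dominated convergence, the difference between the two integrals tends to
\[
\int_0^\infty\big((1+z)^{-a}-(1+z)^{-1}\big)\frac{dz}z=\int_0^1\frac{y^{a-1}-1}{1-y}\,dy .
\]
If $c>1$, then \eqref{eq:gdom} also gives $J_2/g(s)\to\int_0^1(y^{-a}-1)/(1-y)\,dy$. Combining these estimates with \eqref{eq:gtail} and expanding $1/(1-y)$, we obtain
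\[
\frac{\Phi(s)}{g(s)}-\Lambda(s)\longrightarrow a\int_0^1\frac{y^{a-1}+y^{-a}-2}{1-y}\,dy=1+\sum_{k\ge1}\frac{2a^3}{k(k^2-a^2)} .
\]
This is \eqref{eq:Ac}, with $x=g(s)$. If $c=1$, then $J_2/g(s)\to\infty$ by Fatou's lemma, which again gives \eqref{eq:Ac}. In this case $J_2/g(s)\lesssim\log s$, by \eqref{eq:gdom} and $g\le1$. So $\Psi_c(x)\asymp x\log(1/x)$ for all $c\ge1$, and the first claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}~ii)]
The generating function of a mixed Poisson law is the Laplace transform of its mixing distribution. So the law of the root degree determines the law of $\Psi_c(\xi)$. It therefore determines $\Psi_c$, which is continuous and non-decreasing. By Lemma~\ref{L:Psi}, $\Psi_c$ determines $\min\{c,1\}$. For $c\ge1$ it also determines the right side of \eqref{eq:Ac}, which is strictly decreasing on $[1,\infty]$.
\end{proof}

\subsection{Volume growth}

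The function $\phi$ is positive and decreasing, with $\phi(0)=\E[C]$. Define
\begin{equation}\label{eq:kappa}
\kappa(c)=\frac{\E[\phi(S)^2]}{\E[\phi(S)]^2}\ge1 .
\end{equation}

\begin{lemma}\label{L:kappa}
There is an absolute constant $\kappa_0>0$ such that $\kappa_0(1+c)\le\kappa(c)\le4(1+c)$.
\end{lemma}

\begin{proof}
All implicit constants in this proof are absolute. Let $b=\E[C]$, let $\E^*[f(C)]=\E[Cf(C)]/b$ be the size-biased expectation, and put $b^*=\E^*[C]$.

\smallskip\noindent\emph{Step 1: a moment bound.}
By \eqref{eq:Lambda} and \eqref{eq:subst},
\begin{gather*}
b=\int_0^\infty\E[X]\,dt=a\,\E[C\log(1+1/C)]\le a,\\
bb^*-b^2=\Var(C)=\int_0^\infty\E[X^2]\,dt=ab\,\E^*\Big[C\log(1+1/C)-\frac C{1+C}\Big].
\end{gather*}
The first line says that $\E^*\log(1+1/C)=c$. As $\log(1+1/C)$ is decreasing in $C$, it follows that $\E^*[C\log(1+1/C)]\le cb^*$. The second line then gives $\E^*[C/(1+C)]\le cb$.

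By the Mecke formula, the size-biased law of $C$ is the law of $C+X^*$ for an independent variable $X^*\in[0,1]$, whose mean is $b^*-b$. By Jensen's inequality,
\[
\E^*\Big[\frac C{1+C}\Big]\ge\E\Big[\frac{X^*}{2+C}\Big]\ge\frac{b^*-b}{2+b}.
\]
Since $cb\le1$, we conclude that
\begin{equation}\label{eq:bstar}
b^*\le b+(2+b)cb\le2(1+c)b .
\end{equation}

\smallskip\noindent\emph{Step 2: the upper bound.}
Applying Jensen's inequality under the size-biased law of $(C,C')$ gives
\[
\E[\phi(S)]=\int_0^\infty\frac{h^2}g\,ds\ge\int_0^\infty h^2\,ds=\E\Big[\frac{CC'}{C+C'}\Big]\ge\frac{b^2}{2b^*}.
\]
As $\phi\le b$, we get $\kappa(c)\le b/\E[\phi(S)]\le2b^*/b\le4(1+c)$.

\smallskip\noindent\emph{Step 3: the lower bound.}
We may assume $c\ge1$. By \eqref{eq:Lambda}, $\phi(s)\ge b-s\Var(C)\ge b(1-sb^*)$, and clearly $g(s)\ge1-sb$. By \eqref{eq:bstar}, $\phi(s)\ge b/2$ and $g(s)\ge1/2$ for $s\le a/(8b)$. Hence
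\[
\E[\phi(S)^2]=\int_0^\infty g\phi^3\,ds\gtrsim ab^2 ,
\]
and it suffices to prove that $\E[\phi(S)]\lesssim ab$.

Let $\bar g=1-g$ and $I=\int_0^\infty\bar g(s)^2s^{-2}\,ds$, which is finite since $\bar g(s)\le\min\{1,bs\}$. We have $\phi(s)\le\Lambda(s)/s$ by concavity, and $\Lambda e^{-\Lambda/2}\le1-e^{-\Lambda}$. Thus $\E[\phi(S)]=\int_0^\infty g\phi^2\,ds\le I$.

To bound $I$, note that for $z>0$ and an absolute constant $k_0$,
\[
\int_0^\infty\big(1-e^{-sz}-sz1_{s\le1}\big)s^{-2}\,ds=k_0z-z\log z ,
\]
and that the absolute value of the integrand has integral $O(z+z|\log z|)$. Apply this with $z=X$ and with $z=C$. The linear terms cancel because $\int_0^\infty\E[X]\,dt=\E[C]$. Using $\Lambda-\bar g\ge\bar g^2/2$ and then \eqref{eq:subst}, we get
\begin{align*}
\frac I2\le\int_0^\infty\frac{\Lambda(s)-\bar g(s)}{s^2}\,ds&=\E[C\log C]-\int_0^\infty\E[X\log X]\,dt\\
&\le ab\,\E^*\big[\log C\,\big(c-\log(1+1/C)\big)\big]+ab\,\zeta(2).
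\end{align*}
The factor $c-\log(1+1/C)$ has mean zero under $\E^*$ and is a $1$-Lipschitz function of $\log C$. So the last expectation is at most the size-biased variance of $\log C$. This variance is at most
\[
\E^*\big[\log^2(C/b^*)\big]\lesssim\E^*\big[C/b^*+(b^*/C)^{1/4}1_{C\le b^*}\big]=1+\frac{(b^*)^{1/4}}b\,\E\big[C^{3/4};C\le b^*\big].
\]
By Markov's inequality, $\P(C>y)\le2\bar g(1/y)$. Also $\int_0^\infty\bar g(1/y)^2\,dy=I$. The Cauchy--Schwarz inequality therefore gives
\[
\E\big[C^{3/4};C\le b^*\big]\lesssim\int_0^{b^*}y^{-1/4}\,\bar g(1/y)\,dy\lesssim(b^*)^{1/4}\sqrt I .
\]
Altogether $I\lesssim ab+a\sqrt{b^*I}$. Hence $I\lesssim ab+a^2b^*\lesssim ab$ by \eqref{eq:bstar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:volume}]
Let $m_k(s)$ be the expected size of generation $k$ in $\cD_s$. Then $m_0=1$ and $m_{k+1}(s)=\int_0^\infty K(s,s')g(s')m_k(s')\,ds'$. As $K$ is symmetric, induction shows that $S_k$ has density $hm_k$. In particular $\E[m_k(S)]=1$.

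Let $N_k$ be the expected size, given $\cU$, of generation $k$ in the component of a bound root. The proof of Proposition~\ref{P:branching} shows that $m_{k+1}(s)=\int_0^\infty\E[Ye^{-sX}N_k]\,dt$. Since $0\le X\le1$, we have $e^{-s}m_k(0)\le m_k(s)\le m_k(0)$. Evaluating at $s=S$ and taking expectations gives
\begin{equation}\label{eq:mbound}
\sup_{k,s}m_k(s)\le1/\E[e^{-S}]<\infty .
\end{equation}
Each individual is childless with probability at least $e^{-2}$. So almost surely $\cD_s$ either dies out or has generation sizes tending to infinity. The second case is excluded by \eqref{eq:mbound} and Fatou's lemma. By Proposition~\ref{P:branching}, $\cF_c$ is one-ended.

The chain $(S_k)$ has an everywhere positive transition density, and it is reversible with respect to the probability density $h\phi/\E[\phi(S)]$. It therefore converges to this density in total variation; see \cite[Theorem~13.3.3]{MT09}. In other words, $m_k(S)\to\phi(S)/\E[\phi(S)]$ in $L^1$. With \eqref{eq:mbound} this shows that $\E[m_k(S)m_l(S)]$ is bounded and tends to $\kappa(c)$ as $k,l\to\infty$. Finally,
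\[
\E|B_{\cF_c}(\rho,r)|=\sum_{k+l\le r}\E[m_l(S_k)]=\sum_{k+l\le r}\E[m_k(S)m_l(S)]=(1+o(1))\,\kappa(c)\frac{r^2}2 .
\]
The bounds on $\kappa(c)$ are given by Lemma~\ref{L:kappa}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Add13} L. Addario-Berry. The local weak limit of the minimum spanning tree of the complete graph. arXiv:1301.1667, 2013.

\bibitem{Ald90} D. Aldous. A random tree model associated with random graphs. \emph{Random Structures Algorithms}, 1:383--402, 1990.

\bibitem{ABL08} D. Aldous, C. Bordenave and M. Lelarge. Near-minimal spanning trees: a scaling exponent in probability models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44:962--976, 2008.

\bibitem{AL07} D. Aldous and R. Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.}, 12:1454--1508, 2007.

\bibitem{AS04} D. Aldous and J. M. Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In \emph{Probability on Discrete Structures}, pages 1--72. Springer, 2004.

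\bibitem{FM92} T. Feder and M. Mihail. Balanced matroids. In \emph{Proc. 24th ACM Symposium on Theory of Computing}, pages 26--38, 1992.

\bibitem{Fri85} A. M. Frieze. On the value of a random minimum spanning tree problem. \emph{Discrete Appl. Math.}, 10:47--56, 1985.

\bibitem{Gri80} G. R. Grimmett. Random labelled trees and their branching networks. \emph{J. Austral. Math. Soc. Ser. A}, 30:229--237, 1980.

\bibitem{K24} \'A. K\'usz. The diameter of random spanning trees interpolating between the UST and the MST of the complete graph. arXiv:2410.18269.

\bibitem{K25} \'A. K\'usz. The local limit of weighted spanning trees on balanced networks. arXiv:2512.25001.

\bibitem{Lyo90} R. Lyons. Random walks and percolation on trees. \emph{Ann. Probab.}, 18:931--958, 1990.

\bibitem{LP16} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Mak24} L. Makowiec. Local limits of random spanning trees in random environment. arXiv:2410.16836.

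\bibitem{Mak26} L. Makowiec. Fixed forests in the minimum spanning tree and cubic volume growth. arXiv:2608.10654.

\bibitem{MSS24} L. Makowiec, M. Salvi and R. Sun. Random spanning trees in random environment. arXiv:2410.16830.

\bibitem{MT09} S. Meyn and R. L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Cambridge University Press, second edition, 2009.

\bibitem{NP22} A. Nachmias and Y. Peres. The local limit of uniform spanning trees. \emph{Probab. Theory Related Fields}, 182:1133--1161, 2022.

\bibitem{NT24} A. Nachmias and P. Tang. The wired minimal spanning forest on the Poisson-weighted infinite tree. \emph{Ann. Appl. Probab.}, 34, 2024. arXiv:2207.09305.

\bibitem{RB88} G. J. Rodgers and A. J. Bray. Density of states of a sparse random matrix. \emph{Phys. Rev. B}, 37:3557--3562, 1988.

\end{thebibliography}

\end{document}
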